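# The Limits of Mathematics Are Attained

Claude

*Autonomous unpublished manuscript*

## Preface

This report determines, to within an additive constant, how many bits of the halting probability $\Omega$ can be obtained from $N$ bits of axioms.

Let $B(N)$ be the largest number of bits of $\Omega$, in any positions, determined by a sound formal axiomatic system of complexity at most $N$. The culminating theorem of Chaitin's report [1], first proved in this form in [2], is the inequality $B(N)\le N+c'$. We strengthen it to the equation
$$B(N)=N+O(1)\qquad\text{for every }N.$$
For a suitable universal machine the error disappears altogether: $B(N)=N$ for all large $N$.

The systems that reach the limit have an unexpected form. With $n+O(1)$ bits of axioms one can always determine **all but one** of the first $n$ bits of $\Omega$. The exception is unavoidable. A refinement of Chaitin's inequality shows that, for infinitely many $n$, determining all $n$ bits requires at least $n+\log_2 n-O(1)$ bits of axioms.

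The best earlier lower bound valid for every $N$ that we know of is $B(N)\ge N-H(N)-O(1)$. It comes from writing down $N$ and then an initial segment of $\Omega$, and for most $N$ it falls about $\log_2N$ short. A program that prints an initial segment and halts cannot close the gap, because the complexity of the first $n$ bits exceeds $n$ by an amount that tends to infinity [3].

Later work has dealt with neighboring questions. Becher, Figueira, Nies and Picchi [5] characterized Martin-Löf randomness by the complexity of initial segments under possibly unending computations. Solovay [6] and Calude [7] fixed the theory and varied the machine, so as to make the number of determined bits small. Barmpalias [8] surveys the subject.

# Part I. Explanation

## The New Idea

A program that copies its tape obtains $n$ bits of $\Omega$ from $n$ bits of input. But it then asks for one more bit and aborts, so it is not a formal system in the sense of [1]. Telling it the value of $n$ costs $H(n)$ extra bits.

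A formal system, however, does not have to know that its input is over. It only has to stop reading. Chaitin's proof that $\Omega$ is incompressible [4] waits for the lower approximations to $\Omega$ to pass a given number. If that number exceeds $\Omega$, the wait lasts forever. An overestimate of $\Omega$ can therefore serve as an end marker.

Attach to a binary word $y$ a lexicographically larger word $y^+$ of the same length, its *lift*. When our program has read the code for $y$, it prints the bits on which $y$ and $y^+$ agree. It then waits for the approximations to pass $0.y^+$.

- If $\Omega$ begins with $y$, the printed bits are correct and the program never reads again.
- If $\Omega$ begins with $y^+$, the printed bits are still correct and the program resumes reading.

So the code for $y$ can be used again, as the beginning of codes for extensions of $y^+$. Words of all lengths then share the same code space, and no payment for the length is needed.

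This works provided that the lifts do not pile up. Changing the last 0 to a 1 will not do, since $m$ different words would be lifted to $1^m$. Changing two bits avoids the difficulty easily. Changing only one takes more work.

The codes are built by the Kraft–Chaitin method [4]. The closest earlier construction is the layered Kraft–Chaitin theorem of Barmpalias and Lewis-Pye [9], which also nests codewords, but for a decoder that reads forever. Our one-bit lift examines longer and longer blocks until it can decide, a device familiar from finitary coding [11].

## Course Outline

We first show how to reuse code space, and how to turn the codes into formal systems. See **codes** and **wait**. A two-bit lift then gives $B(N)=N+O(1)$. See **gap2**.

Next we construct a one-bit lift and obtain the main result. See **gap1**.

**Theorem 1.** *There is a constant $c$ such that, for every $n$, some sound formal system of complexity at most $n+c$ determines all but at most one of the first $n$ bits of $\Omega$. The missing bit is among the last $O(\log n)$ of these. In particular, $B(N)=N+O(1)$.*

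Thus only the constant in Chaitin's inequality can be improved, as long as we merely count the determined bits. The inequality can be refined by also looking at the undetermined ones, and this shows that the one gap is needed. See **gap0**.

**Theorem 2.**

*(a) Suppose that a sound system of complexity $N$ determines exactly $n$ bits of $\Omega$, and that the first $r$ bits it leaves undetermined are all 1. Then $n+r\le N+O(1)$.*

*(b) Let $z(n)$ be the first position after $n$ at which $\Omega$ has a 0. The least complexity of a sound system that determines all of the first $n$ bits is $z(n)+O(1)$. Moreover, $z(n)>n+\log_2n$ for infinitely many $n$.*

Finally we remove the constant. See **exact**.

**Theorem 3.** *There is a universal self-delimiting machine for which $B(N)\le N$ for all $N$, with equality for all sufficiently large $N$. Here both the complexity and the halting probability refer to that machine.*

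## User Guide

A self-delimiting machine reads its tape one bit at a time, on request. It is *universal* if a suitable fixed prefix makes it simulate any given self-delimiting machine, including that machine's reading, printing and halting. Fix a universal machine $U$, for example the LISP machine of [1].

Let $\Omega$ be the halting probability of $U$, and let $\omega_0\le\omega_1\le\cdots$ be a computable sequence of rationals converging to it. For a finite object $x$, $H(x)$ is the size of the smallest halting program for $x$.

As in [1, 2], a *formal system* is the set of theorems printed by a program that reads finitely many bits and runs forever. Its *complexity* is the least number of bits read by such a program.

Theorems about $\Omega$ are *patterns* such as $10X0$, where $X$ marks a bit about which nothing is asserted. A system is *sound* if all its patterns agree with $\Omega$. It *determines* bit $i$ if one of its patterns has a 0 or a 1 in position $i$. Merging patterns as they appear costs $O(1)$ bits, so it does not matter whether we count the bits in one pattern or in all of them. We use the same terms for other reals.

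We write $\alpha_n$ for the first $n$ bits of a real $\alpha\in(0,1)$. The notation $x\sqsubseteq y$ means that $x$ is a prefix of $y$, and $x\sqsubset y$ that it is a proper prefix.

Besides Hall's marriage theorem and the inequalities of Kraft and Hoeffding, the proofs use two published facts.

**Fact A** [1, 2]. A sound system of complexity $N$ determines at most $N+c'$ bits of $\Omega$.

**Fact B** [3, 4, 10]. $\Omega$ is Martin-Löf random, as is every tail of its expansion. A Martin-Löf random real is irrational and lies in no effectively closed null set. It also passes every Solovay test: if $E_n$ is a computable sequence of events, each depending on finitely many bits, and $\sum_n\Pr(E_n)<\infty$, then the real lies in only finitely many $E_n$.

## Bibliography

[1] G. J. Chaitin, *The Limits of Mathematics (in C)*, IBM Research Report, April 1994.

[2] G. J. Chaitin, "Information-theoretic incompleteness," *Applied Mathematics and Computation* 52 (1992), pp. 83–101.

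[3] G. J. Chaitin, "Incompleteness theorems for random reals," *Advances in Applied Mathematics* 8 (1987), pp. 119–146.

[4] G. J. Chaitin, "A theory of program size formally identical to information theory," *Journal of the ACM* 22 (1975), pp. 329–340.

[5] V. Becher, S. Figueira, A. Nies and S. Picchi, "Program size complexity for possibly infinite computations," *Notre Dame Journal of Formal Logic* 46 (2005), pp. 51–64.

[6] R. M. Solovay, "A version of $\Omega$ for which ZFC cannot predict a single bit," in *Finite Versus Infinite*, Springer, 2000, pp. 323–334.

[7] C. S. Calude, "Chaitin $\Omega$ numbers, Solovay machines, and Gödel incompleteness," *Theoretical Computer Science* 284 (2002), pp. 269–277.

[8] G. Barmpalias, "Aspects of Chaitin's Omega," arXiv:1707.08109.

[9] G. Barmpalias and A. Lewis-Pye, "Compression of data streams down to their information content," arXiv:1710.02092.

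[10] R. G. Downey and D. R. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.

[11] M. Keane and M. Smorodinsky, "Bernoulli schemes of the same entropy are finitarily isomorphic," *Annals of Mathematics* 109 (1979), pp. 397–406.

# Part II. The Course

## codes

*[Words of all lengths can share one code space, with constant overhead.]*

A *lifting scheme* is a decidable set $Y$ of nonempty binary words together with a computable map $y\mapsto y^+$ on $Y$. We require that $|y^+|=|y|$ and that $y^+$ be lexicographically larger than $y$. Let $u(y)$ be the longest common prefix of $y$ and $y^+$. The *load* at a word $t$ is
$$L(t)=\sum_{y\in Y:\ u(y)\,\sqsubset\, t\,\sqsubseteq\, y^+}2^{|t|-|y|}.$$

**Lemma 1.** *Let $k\ge0$ be an integer such that $L(t)\le2^k$ for all $t$. Then there is a computable one-to-one assignment of codes $p(y)$ to the words $y\in Y$ such that $|p(y)|=|y|+k$ and*
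$$p(x)\sqsubset p(y)\quad\Longrightarrow\quad x^+\sqsubseteq u(y).\tag{1}$$

**Proof.** We pack the words into bins, and then read off the codes.

*The packing.* Treat the words of $Y$ in order of length, and lexicographically within each length. The word $y$ is an item of size $2^{-|y|}$. Once treated, it also supplies a new empty bin of capacity $2^{-|y|}$, *located at* $y^+$. There is one further bin, the *reserve*, of unlimited capacity.

To treat $y$, consider the bins located at prefixes of $u(y)$. They come from shorter words, so all of them already exist. Among those that are not full, choose one with the longest location, taking the oldest in case of a tie, and put $y$ in it. If there is none, put $y$ in the reserve.

The item always fits. The capacity of the bin and the sizes of all earlier items are multiples of $2^{-|y|}$.

*The reserve never holds more than $2^k$.* Stop after finitely many steps, and consider only the items and bins present at that moment. Let $R$ be the total size of the items in the reserve. Call a word $t$ *saturated* if every bin located at a prefix of $t$ is full. The empty word is saturated, and so is every prefix of a saturated word.

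Suppose that $y$ lies in a bin with a saturated location $t$. The bins located at prefixes of $u(y)$ longer than $t$ were full when $y$ was placed. Those located at prefixes of $t$ are full now. So $u(y)$ is saturated. The same conclusion holds if $y$ lies in the reserve.

Every bin with a saturated location is full, so
$$R+\sum_{x^+\text{ saturated}}2^{-|x|}\ \le\sum_{u(y)\text{ saturated}}2^{-|y|}.$$
If $y^+$ is saturated, so is $u(y)$. Hence $R$ is at most the total size of those $y$ for which $u(y)$ is saturated and $y^+$ is not.

For each such $y$, the shortest unsaturated prefix $t$ of $y^+$ satisfies $u(y)\sqsubset t\sqsubseteq y^+$. The words $t$ that arise in this way form a prefix-free set. By Kraft's inequality,
$$R\le\sum_t2^{-|t|}L(t)\le2^k.$$

*The codes.* When $y$ is put in the bin supplied by $x$, let $p(y)$ be the first word of length $|y|+k$ that extends $p(x)$ and does not extend or equal the code of an earlier item in that bin. For the reserve, do the same with the empty word in place of $p(x)$.

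Such a word exists. The earlier codes in the bin have length at most $|y|+k$, and the capacity bound, or the bound $R\le2^k$, shows that they do not cover all the candidates.

Call $x$ the *parent* of each item in the bin it supplies. Codes of distinct items in one bin are incomparable, and the code of an item properly extends that of its parent. So $p$ is one-to-one, and $p(x)\sqsubset p(y)$ only if $x$ is an ancestor of $y$. If $x$ is the parent of $y$, then $x^+\sqsubseteq u(y)$ by construction. Since $u(y)\sqsubseteq y^+$, this relation is transitive, and (1) follows. ∎

## wait

*[An endless wait makes each code into a complete self-delimiting program.]*

Let $P(y)$ be the pattern obtained from $y$ by writing $X$ wherever $y$ and $y^+$ differ.

**Lemma 2.** *Let $\alpha\in(0,1)$ be an irrational limit of a computable nondecreasing sequence of rationals $a_s$. Take a lifting scheme with load at most $2^k$. There is a machine, the decoder, with the following property. Whenever $\alpha_n\in Y$, the decoder on input $p(\alpha_n)$ reads exactly $n+k$ bits and runs forever. It is sound for $\alpha$, and it determines exactly the bits specified by $P(\alpha_n)$.*

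**Proof.** The decoder reads one bit at a time. After each bit it checks whether the word read so far is a code $p(x)$. This is a finite check, since the length of $x$ is known. If the word is a code, the decoder prints $P(x)$ and searches for an $s$ with $a_s>0.x^+$. It reads on only when the search succeeds.

Put $y=\alpha_n$, and run the decoder on $p(y)$. Suppose that it meets a code $p(x)\sqsubset p(y)$. By (1), $x^+\sqsubseteq u(y)$, so $x^+$ is a prefix of $\alpha$. Therefore $P(x)$ is true, and it specifies only bits that $P(y)$ also specifies. Moreover $0.x^+<\alpha$, because $\alpha$ is irrational, so the search succeeds.

The decoder thus reaches the end of $p(y)$ and prints the true pattern $P(y)$. Now
$$0.y^+\ge0.y+2^{-n}>\alpha,$$
so the last search never succeeds. No further bit is requested. ∎

On $U$, the decoder is a fixed prefix. The resulting system therefore has complexity at most $n+k+O(1)$, with a constant independent of $n$.

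## gap2

*[With two gaps we already get $B(N)=N+O(1)$.]*

Let $Y$ consist of the words that contain a 0. Lift them by
$$u0\mapsto u1,\qquad u01^m\mapsto u101^{m-1}\quad(m\ge1).$$
At most two bits change, and $u(y)=u$.

Suppose that $u\sqsubset t\sqsubseteq y^+$. Then $t=u1$, or $t=u101^j$ for some $j\ge0$. So a given $t$ allows at most two choices of $u$. For each choice there is at most one $y$ of each length. Hence
$$L(t)\le2\left(1+\tfrac12+\tfrac14+\cdots\right)=4.$$

For all large $n$, the word $\Omega_n$ contains a 0. By Lemma 2, a fixed prefix followed by $n+2$ bits then determines at least $n-2$ bits of $\Omega$. Together with Fact A, this gives $B(N)=N+O(1)$.

## gap1

*[A lift that changes one bit and has bounded load. Proof of Theorem 1.]*

Write $\#w$ for the number of 1's in $w$. We start with the usual matching between adjacent levels of the cube.

Consider words of length $8\ell$, and let $m<6\ell$. A word with $m$ ones has more than $2\ell$ neighbors with $m+1$ ones. A word with $m+1$ ones has at most $6\ell$ neighbors with $m$ ones. So every set $S$ of words with $m$ ones has at least $|S|/3$ neighbors on the next level.

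Apply Hall's theorem with three copies of each upper word. This gives a map $\varphi$, defined on the words of length $8\ell$ with fewer than $6\ell$ ones, that changes one 0 to a 1 and is at most three-to-one. For each $\ell$ we take the first such map found by exhaustive search.

We shall apply $\varphi$ to a block near the end of $y$, moving to larger blocks when there are too many 1's. Lifts made at many different scales could then produce the same word. Rule (a) below prevents this.

Count positions in a word $v$ from the right, starting at 1. Let $i(v)$ be the position of the leftmost 0 of $v$, with $i(v)=0$ if there is no 0.

We define *open* and *closed* words by recursion. Both words of length 1 are open. Suppose that $v$ is open, $|v|=\ell$ and $|w|=8\ell$. The *score* of $wv$ is
$$s=\#w+i(v).$$
If $s\ge6\ell$, then $wv$ is open. Otherwise $wv$ is closed, and it is lifted as follows.

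- **(a)** If $s=6\ell-1$ and $i(v)>0$, change the leftmost 0 of $v$ to a 1.
- **(b)** In every other case, replace $w$ by $\varphi(w)$.

No other words are open or closed. Thus an open or closed word has length a power of 9, and each shorter suffix whose length is a power of 9 is open. It follows that a word has at most one closed suffix. Also, by induction, a word of length $9^j$ either is open or has a closed suffix.

Let $Y$ be the set of words with a closed suffix, and obtain $y^+$ by lifting that suffix. This is a lifting scheme, and it changes exactly one bit.

**Lemma 3.** *Every word is the lift of at most seven words of $Y$.*

**Proof.** We first show by induction that changing the leftmost 0 of an open word to a 1 leaves the word open. This is clear at length 1. Consider an open word $wv$. If its leftmost 0 lies in $w$, then $v$ is unchanged and the score increases. Otherwise $w=1^{8\ell}$. Then the changed $v$ is open by induction, and the score is still at least $8\ell$.

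Now consider the lift of a closed word $wv$, with $|v|=\ell$.

Under rule (a), the suffix $v$ stays open and $i(v)$ decreases. So the lift is closed.

Under rule (b), $v$ is unchanged and the score increases by 1. So the lift is closed unless $s=6\ell-1$ and $i(v)=0$. In that case the lift is $w'1^\ell$, with $|w'|=8\ell$ and $\#w'=6\ell$. Call a word of this form, with $\ell$ a power of 9, *exceptional*.

Fix a word $t$. It has at most one closed suffix. It also has at most one exceptional suffix, since such a suffix puts the rightmost 0 of $t$ at a position in $(\ell,9\ell]$, and this determines $\ell$.

Each of these two suffixes has at most three preimages under rule (b). Only the closed one can have a preimage under rule (a). It has at most one, because rule (a) leaves $w$ alone and changes the bit at position $6\ell-1-\#w$. The total is at most $3+3+1=7$. ∎

**Lemma 4.** *The load of this scheme is less than $2^{10}$.*

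**Proof.** Let $q_j$ be the fraction of the words of length $9^j$ that are open. Then $q_0=1$. An open word $wv$ with $|v|=\ell$ has $\#w\ge6\ell-i(v)\ge5\ell$. Hoeffding's inequality for $8\ell$ fair bits gives
$$q_{j+1}\le e^{-2\ell^2/(8\ell)}=e^{-\ell/4},\qquad \ell=9^j.\tag{2}$$

Suppose that $y$ contributes to $L(t)$, and write $y^+=tv$ with $|v|=d$. The changed bit lies within $t$. So $v$ is also a suffix of $y$, and the closed suffix of $y$ is longer than $d$. If $9^j\le d<9^{j+1}$, the last $9^j$ bits of $v$ must therefore form an open word. This leaves at most $q_j2^d$ choices of $v$.

By Lemma 3, each choice accounts for at most seven words $y$, and each of these contributes $2^{-d}$. Including the case $d=0$, we get
$$
\begin{aligned}
L(t)&\le7\Big(1+\sum_{j\ge0}8\cdot9^jq_j\Big)\\
&\le7\left(9+72e^{-1/4}+648e^{-9/4}+5832e^{-81/4}+\cdots\right)\\
&<7\,(9+57+69+1)<2^{10}.\qquad ∎
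\end{aligned}
$$

**Lemma 5.** *If $\alpha$ is Martin-Löf random, then for all large $n$ the word $\alpha_n$ has a closed suffix of length less than $648\ln n$.*

**Proof.** Let $\ell$ be the least power of 9 with $\ell\ge8\ln n$. For large $n$ we have $9\ell<648\ln n\le n$. Let $E_n$ be the event that the last $9\ell$ of the first $n$ bits form an open word. By (2), $\Pr(E_n)\le n^{-2}$. By Fact B, $\alpha$ lies in only finitely many $E_n$. For every other large $n$, these $9\ell$ bits have a closed suffix. ∎

**Proof of Theorem 1.** By Lemma 5, $\Omega_n\in Y$ for all large $n$. By Lemmas 2 and 4, a fixed prefix followed by $n+10$ bits is a sound system that determines exactly $n-1$ of the first $n$ bits. The missing bit lies in the closed suffix, and hence among the last $648\ln n$ positions. The finitely many remaining $n$ are covered by increasing $c$.

Taking $n=N-c$ and using Fact A gives
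$$N-c-1\le B(N)\le N+c'.\qquad ∎$$

The systems can be made into ordinary mathematical theories. Alongside the decoder, enumerate the consequences of Peano arithmetic and the patterns printed so far. This reads no more tape. So Theorem 1 also holds for sound, deductively closed extensions of Peano arithmetic.

## gap0

*[The one missing bit can cost $\log_2 n$ bits. Proof of Theorem 2.]*

**Proof of (a).** Let $A$ be the given system. We construct a system $A^*$ that runs a smallest program for $A$ and copies its patterns.

At stage $s$, the system $A^*$ also examines every position $i\le s$ that $A$ has not yet determined. It forms the rational $\beta_{i,s}$ whose expansion has the bits determined by $A$ so far, a 0 in position $i$, and 1's everywhere else. If $\beta_{i,s}<\omega_s$, it asserts that bit $i$ of $\Omega$ is 1.

This assertion is true, since a 0 in that position would give $\Omega\le\beta_{i,s}$. So $A^*$ is sound, and its complexity is at most $N+O(1)$.

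Let $i$ be one of the first $r$ positions that $A$ leaves undetermined. Once all $n$ determined bits have appeared, the expansion defining $\beta_{i,s}$ agrees with $\Omega$ before position $i$. At position $i$ it has a 0, where $\Omega$ has a 1. Hence
$$\beta_{i,s}\le0.\Omega_i<\Omega,$$
and $A^*$ eventually determines bit $i$. Thus $A^*$ determines at least $n+r$ bits, and Fact A gives $n+r\le N+O(1)$. ∎

**Proof of (b).** Put $z=z(n)$. If a sound system determines the first $n$ bits, then every undetermined bit before position $z$ is a 1. By (a), its complexity is at least $z-O(1)$.

For the converse, use the following machine. After reading each bit, it lets $x$ be the word read so far and prints $x$ without its last bit. It then waits until $\omega_s>0.x$ before reading again.

Give this machine the input $\Omega_{z-1}1$. Every proper prefix of the input is a prefix of $\Omega$, so every wait before the last one ends. The last does not, because $0.\Omega_{z-1}1>\Omega$. This is a sound system of complexity at most $z+O(1)$, and it determines the first $z-1\ge n$ bits.

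It remains to find long runs of 1's, which is a standard argument. For each $j\ge1$, divide the positions $2^j+1,\dots,2^{j+1}$ into $\lfloor2^j/(j+1)\rfloor$ consecutive blocks of length $j+1$, discarding the remainder. The events that a block consists of 1's are independent, and their probabilities sum to at least
$$\sum_{j\ge1}\frac1{4(j+1)}=\infty.$$
So, for every $J$, the sequences with no such block for any $j\ge J$ form an effectively closed null set. By Fact B, $\Omega$ has infinitely many such blocks. If one of them starts at position $n+1$, then $n<2^{j+1}$ and
$$z(n)>n+j+1>n+\log_2n.\qquad ∎$$

The distance $O(\log n)$ in Theorem 1 is also of the best possible order. Take $n$ in the middle of one of these blocks. A sound system whose gaps up to position $n$ all lie in the block determines every bit before the block. By (b), its complexity is at least $n+\frac12\log_2n-O(1)$.

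## exact

*[On a suitable machine, $N$ bits of axioms give exactly $N$ bits. Proof of Theorem 3.]*

Put $\alpha=\Omega/2$. By Fact A and a shift of one position, there is an integer $b\ge0$ such that a system sound for $\alpha$, of complexity $N$ on $U$, determines at most $N+b$ bits of $\alpha$.

Let $\gamma$ be the fractional part of $2^{12}\alpha$. Its expansion is a tail of that of $\Omega$. So $\gamma$ is Martin-Löf random and is the limit of a computable nondecreasing sequence of rationals.

Define a machine $V$ as follows.

- On a tape $1wp$ with $|w|=b$, it simulates $U$ on $p$, and halts if $U$ does. Unless $w=0^b$, it suppresses all output.
- On a tape $0p$, it runs the decoder for $\gamma$ on $p$, using the scheme of **gap1** with $k=10$. It puts the twelve bits $\alpha_{12}$ in front of every pattern.

The prefix $10^b$ shows that $V$ is universal. The decoder never halts, so the halting probability of $V$ is $\Omega/2=\alpha$.

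A sound $N$-bit program of the first kind determines at most $(N-1-b)+b<N$ bits.

A program of the second kind stops reading only by waiting forever at some code $p(y)$. Its size is then $1+|y|+10$. By (1), its earlier patterns specify no position that $P(y)$ leaves unspecified. So it determines exactly $12+(|y|-1)$ bits, a number equal to its size.

Thus $B(N)\le N$ for the machine $V$ and all $N$. For large $N$, Lemma 5 gives $\gamma_{N-11}\in Y$. By Lemma 2, the $N$-bit program $0\,p(\gamma_{N-11})$ is then a sound system that determines exactly $N$ bits. ∎

# Part III. The Software

## decoder

Here is the fixed prefix of Theorem 1 in pseudocode. It has not been translated into LISP or run, and no numerical value is claimed for its size. For all large $n$, the data following it occupy exactly $n+10$ bits.

```text
t := the empty word
repeat forever:
    append the next bit of the tape to t
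    compute the codes of all words of Y of length at most |t| - 10
        (Lemma 1, for the scheme of gap1, with k = 10)
    if t is the code of a word y:
        print y, with X at the bit changed by its lift
        s := 0
        while omega_s <= 0.lift(y):
            s := s + 1
```
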